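\documentclass[11pt,leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{rk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ese}{e^{\rm se}}
\newcommand{\eor}{e^{\rm or}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{{|\!|\!|}{#1}{|\!|\!|}}

\title{Near-Optimal Algorithms for Nonlinear Estimation\\ with Convex Models and Random Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

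\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
By a theorem of Donoho, a linear functional of an object from a convex set is estimated almost optimally by an affine functional of observations corrupted by Gaussian noise.
A nonlinear version of this theorem is proved here.
Over any symmetric convex set, the supremum of any family of linear functionals is estimated within an absolute constant of the minimax error by a supremum of linear functionals of the observations, provided the Hessian of the log-density of the noise is known only up to a factor~$2$.
For exactly Gaussian noise, $m$ observations, and $d$ functionals, the loss is at most of order $\min\{m,\ln d\}^{1/4}$.
No convex estimator can achieve a smaller exponent, and the transition between the two regimes is determined.
For the performance measure of Foucart and Paouris, the same guarantees hold over nonsymmetric convex sets and for mixed suprema-infima of linear functionals.
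The estimators are produced by convex optimization.
\end{abstract}

\section{Introduction}

Let $f$ be an unknown element of a real vector space $F$, about which two things are available: the knowledge that it lies in a convex model set $\cK$ containing the origin, and a vector
$$
y=\La f+\xi\in\bR^m,
$$
where $\La:F\to\bR^m$ is a fixed linear map and $\xi$ is a random noise.
The task is to estimate a real quantity $\gamma(f)$ by $\delta(y)$ for a measurable $\delta:\bR^m\to\bR$.
The law of the noise is taken from the class $\cN_\kappa$, $1\le\kappa<\infty$, of mean-zero laws with a density $\exp(-V)$ such that $V\in C^2(\bR^m)$ and
$$
\sigma^{-2}\,{\rm Id}\preceq\nabla^2V\preceq\kappa\,\sigma^{-2}\,{\rm Id}.
$$
Thus $\cN_1$ contains only the Gaussian law $N(0,\sigma^2{\rm Id})$, and $\kappa-1$ measures the allowed departure from it.
Two worst-case errors can be attached to $\delta$, namely\footnote{Here $\xi\in\cN_\kappa$ means that the law of $\xi$ belongs to $\cN_\kappa$. A nonmeasurable supremum is replaced by its least measurable majorant, which does not depend on this law.}
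$$
\ese(\delta):=\sup_{\xi\in\cN_\kappa}\sup_{f\in\cK}\Big(\bE\,|\gamma(f)-\delta(\La f+\xi)|^2\Big)^{1/2}
\le
\eor(\delta):=\sup_{\xi\in\cN_\kappa}\Big(\bE\,\sup_{f\in\cK}|\gamma(f)-\delta(\La f+\xi)|^2\Big)^{1/2}.
$$
The first is the usual criterion of Statistical Estimation.
The second, closer to Optimal Recovery, was proposed by Foucart and Paouris~\cite{FouPao}.

When $\gamma$ is linear, the situation is well understood.
Donoho~\cite{Don} showed that affine estimators minimize $\ese$ up to an absolute constant under Gaussian noise, and that the minimal error is governed by an Optimal Recovery problem with deterministic noise.
For symmetric models and for $\eor$, near-optimality of linear estimators persists under log-concave noise~\cite{FouPao}.
When $\gamma$ is nonlinear but the noise is deterministic, Foucart~\cite{Fou} proved that a supremum of linear functionals is optimally estimated by a supremum of affine functionals, and likewise for mixed suprema-infima such as the $\ell$th largest of several linear functionals.
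He left random noise aside.

Nonlinearity and randomness together bring a new difficulty, because comparing two elements of $\cK$ no longer gives the right lower bound.
Specific norms over specific models have required dedicated and delicate arguments, see e.g.~\cite{LNS,CaiLow}.
The closest general result is due to Juditsky and Nemirovski~\cite{JN}.
It covers functionals whose sublevel and superlevel sets are unions of $N$ convex sets, under several observation schemes and for a quantile loss.
Their estimator matches the minimax error once the number of repeated observations is inflated by a factor logarithmic in $N$.
For Gaussian noise, this amounts to dividing $\sigma$ by about $\sqrt{\ln N}$, and there is no guarantee for infinitely many pieces.

This article aims, first, at a Donoho-type theorem for the functionals of~\cite{Fou} and, second, at a practical construction of the estimators.
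Let $N\le\infty$ be the number of pieces of $\gamma$, as defined in Section~\ref{SecTheory}, and set
\begin{equation}\label{theta}
\theta:=\min\Big\{\sqrt{\frac{\kappa}{\kappa-1}},\ m^{1/4},\ (1+\ln N)^{1/4}\Big\}\ \ge 1.
\end{equation}
A convex program will supply a number $\omega$ and an estimator $\widehat\delta$ built from $N$ linear functionals.
For every symmetric $\cK$ and every supremum $\gamma$ of linear functionals, Theorem~\ref{ThmSup} will show that
$$
\frac{\omega}{6\theta}\le\inf_\delta\ese(\delta)\le\ese(\widehat\delta\,)\le4\,\omega .
$$
For $\kappa\ge2$, the estimator is therefore minimax within a factor $34$, whatever the model, the observation map, and the number of functionals.
For Gaussian noise, the square root of $\ln N$ becomes a fourth root.
Theorem~\ref{ThmSharp} will show that convex estimators cannot do better: the dependence of $\theta$ on $\kappa$ and $m$ is sharp, and so is its dependence on $N$ up to a factor $(\ln\ln N)^{1/4}$.
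Theorem~\ref{ThmMixed} will give the same inequalities for $\eor$ in the whole setting of~\cite{Fou}.
Two consequences hold for each fixed $\kappa>1$.
Estimating a norm over a symmetric model is as hard as recovering the object in that norm (Corollary~\ref{CorRec}), and Donoho's correspondence with Optimal Recovery extends to nonlinear functionals (Corollary~\ref{CorOR}).

Two questions are not settled.
No constant-factor algorithm is given for exactly Gaussian noise, where it would have to be nonconvex.
Moreover, for mixed suprema-infima or for models far from symmetric, the lower bounds concern $\eor$ and not $\ese$.

The article is arranged as follows: Section~\ref{SecTheory} proves the results above, and Section~\ref{SecComp} converts them into finite optimization programs, first in general and then for approximability models.

\section{Near-Optimal Estimation of Nonlinear Functionals}\label{SecTheory}

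This section introduces the estimator, prepares the lower bounds in two lemmas, and then treats suprema and mixed suprema-infima in turn.
After dividing $y$ and $\La$ by $\sigma$, one assumes that $\sigma=1$.
The letter $g$ denotes a standard Gaussian vector in $\bR^m$ and $|\cdot|$ denotes the Euclidean norm.
Two known inequalities will be used, valid for every $\xi\in\cN_\kappa$:
\begin{align}
\bE\,\psi(\xi)&\le\bE\,\psi(g) &&\mbox{for convex }\psi:\bR^m\to\bR\quad\mbox{(Harg\'e \cite{Har})},\label{Harge}\\
{\rm Var}\,\psi(\xi)&\le\bE\,|\nabla\psi(\xi)|^2 &&\mbox{for locally Lipschitz }\psi\quad\mbox{(Brascamp--Lieb \cite{BL})}.\label{Poinc}
\end{align}

\subsection{The estimator}

As in \cite{Fou}, the functional $\gamma:F\to\bR$ is assumed to have two representations
\begin{equation}\label{gamma}
\gamma=\sup_{a\in A}\mu_a=\inf_{b\in B}\nu_b,
\qquad\mu_a:=\inf_{i\in I_a}\gamma_i,\qquad\nu_b:=\sup_{j\in J_b}\gamma_j,
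\end{equation}
with linear functionals $\gamma_i$ and nonempty index sets.
Its number of pieces is $N:=|A|\,|B|$.
A supremum $\gamma=\sup_{i\in I}\gamma_i$ corresponds to $A=I$, $I_a=\{a\}$, and a single $b$ with $J_b=I$, so that $N=|I|$.

For $\alpha=(a,b)\in A\times B$ and $v\in\bR^m$, consider the bias term
$$
\beta_\alpha(v):=\beta'_a(v)+\beta''_b(v),
\qquad
\beta'_a(v):=\sup_{f\in\cK}\big(\mu_a(f)-\ip{v}{\La f}\big),
\qquad
\beta''_b(v):=\sup_{f\in\cK}\big(\ip{v}{\La f}-\nu_b(f)\big).
$$
Both summands are convex in $v$, and they take values in $[0,\infty]$ since $0\in\cK$.
To a family $c=(c^\alpha)_{\alpha\in A\times B}$ of vectors in $\bR^m$, associate
$$
\delta_c(y):=\sup_{a\in A}\inf_{b\in B}\ip{c^{(a,b)}}{y},
\qquad
M_c(z):=\sup_{\alpha\in A\times B}\big(\beta_\alpha(c^\alpha)+\ip{c^\alpha}{z}\big)_+ .
$$
The convex program announced in the introduction is
\begin{equation}\label{omega}
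\omega:=\inf_c\Phi(c),\qquad\mbox{where}\quad\Phi(c):=\bE\,M_c(g).
\end{equation}

\begin{prop}\label{PropUpper}
Suppose that $\Phi(c)<\infty$ and let $\bar M_c(z):=\max\{M_c(z),M_c(-z)\}$. Then
\begin{equation}\label{pointwise}
|\gamma(f)-\delta_c(\La f+z)|\le\bar M_c(z)\qquad\mbox{for all }f\in\cK,\ z\in\bR^m,
\end{equation}
and $\bE\,\bar M_c(\xi)^2\le(4+2\pi)\Phi(c)^2$ for all $\xi\in\cN_\kappa$.
In particular, $\eor(\delta_c)\le4\Phi(c)$.
\end{prop}

\begin{proof}
Since $\Phi(c)\ge\bE\ip{c^\alpha}{g}_+=|c^\alpha|/\sqrt{2\pi}$ for all $\alpha$, the functions $\delta_c$ and $\bar M_c$ are finite and Lipschitz with constant $\sqrt{2\pi}\,\Phi(c)$.
For $f\in\cK$, the definitions of $\beta'_a$ and $\beta''_b$ give
$$
\mu_a(f)-M_c(-z)\le\ip{c^{(a,b)}}{\La f+z}\le\nu_b(f)+M_c(z).
$$
Taking the infimum over $b$ and then the supremum over $a$ yields \eqref{pointwise}.
Next, one has $\bE\,\bar M_c(g)\le2\Phi(c)$, while ${\rm Var}\,\bar M_c(g)\le2\pi\Phi(c)^2$ by \eqref{Poinc}.
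This bounds the second moment when $\xi=g$.
The general case follows from \eqref{Harge} applied to the convex function $\bar M_c^2$.
\end{proof}

\subsection{Hiding model elements in the noise}

The lower bounds come from the dual of \eqref{omega}.
It cuts the Gaussian measure into log-concave pieces whose barycenters have the form $\La(f-f')$ with $f,f'\in\cK$.
Two earlier ideas should be credited here.
A duality between convex sets of large Gaussian measure and subgaussian laws was established by Dadush, Garg, Lovett, and Nikolov~\cite{DGLN}.
Log-concave pieces of the Gaussian measure with prescribed barycenters appear in the work of Hua, Song, and Tudose~\cite{HST} on Talagrand's convexity problem.

\begin{lem}\label{LemDual}
The infimum in \eqref{omega} is attained when it is finite.
Moreover, for any $0\le\omega'<\omega$, there exist a finite set $P\subseteq A\times B$ and, for each $\alpha\in P$, elements $f_\alpha,f'_\alpha\in\cK$ and a positive log-concave function $w_\alpha$ on $\bR^m$ such that $\sum_{\alpha\in P}w_\alpha\le1$ and
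\begin{equation}\label{certificate}
\bE[g\,w_\alpha(g)]=p_\alpha u_\alpha\quad\mbox{for all }\alpha\in P,
\qquad\qquad
\sum_{\alpha\in P}p_\alpha\big(\gamma(f_\alpha)-\gamma(f'_\alpha)\big)>\omega',
\end{equation}
where $p_\alpha:=\bE\,w_\alpha(g)$ and $u_\alpha:=\La(f_\alpha-f'_\alpha)$.
\end{lem}

\begin{proof}
For $\alpha=(a,b)$, the set
$$
\cD_\alpha:=\big\{(\La(f-f'),t)\in\bR^m\times\bR:\ f,f'\in\cK,\ t\le\mu_a(f)-\nu_b(f')\big\}
$$
contains $(0,0)$.
It is convex, because $\mu_a$ is concave and $\nu_b$ is convex.
Call $(\alpha,u,t)$ a triple if $(u,t)\in\cD_\alpha$.
Since $\beta_\alpha(v)=\sup\{t-\ip{v}{u}:(u,t)\in\cD_\alpha\}$, the quantity $M_c(z)$ is the supremum of $(t+\ip{c^\alpha}{z-u})_+$ over all triples.

The first step is a reduction to finitely many triples.
Let $E$ range over the nonempty finite sets of triples that contain $(\alpha,0,0)$ for every $\alpha$ occurring in them, and put
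$$
\Phi_E(c):=\bE\max_{(\alpha,u,t)\in E}\big(t+\ip{c^\alpha}{g-u}\big)_+\le\Phi(c).
$$
This is a continuous function of the vectors $c^\alpha$ occurring in $E$, and $\Phi_E(c)\ge|c^\alpha|/\sqrt{2\pi}$ for each of them.
Hence it has a minimum.
Set $\omega_0:=\sup_E\min\Phi_E\le\omega$ and suppose that $\omega_0$ is finite.
By Tychonoff's theorem, the families $c$ with $\sup_\alpha|c^\alpha|\le\sqrt{2\pi}\,\omega_0$ form a compact set.
Its closed subsets $\{\Phi_E\le\omega_0\}$ are nonempty, and they have the finite intersection property because $\Phi_E$ increases with $E$.
So some $c$ satisfies $\Phi_E(c)\le\omega_0$ for all $E$.
A supremum of continuous functions on $\bR^m$ is the supremum of countably many of them, so monotone convergence gives $\Phi(c)\le\omega_0$.
This shows that $\omega=\omega_0$ in all cases and that a finite infimum is attained.

The second step is to smooth the maximum.
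Fix $E$ with $\min\Phi_E>\omega'$, write its triples as $(\alpha_j,u_j,t_j)$, $j=1,\ldots,n$, and let $P:=\{\alpha_1,\ldots,\alpha_n\}$.
Choose $\tau>0$ so that $\min\Phi_E-\tau\ln(n+1)>\omega'$.
With $x_j(z):=t_j+\ip{c^{\alpha_j}}{z-u_j}$, set
$$
S(z):=1+\sum_{j=1}^n\exp(x_j(z)/\tau),
\qquad
\pi_j(z):=\frac{\exp(x_j(z)/\tau)}{S(z)}.
$$
The function $(c^\alpha)_{\alpha\in P}\mapsto\tau\,\bE\ln S(g)$ is differentiable and is at least $\Phi_E$, so it has a minimizer.
At this minimizer, the gradient vanishes, i.e.,
\begin{equation}\label{stationary}
\sum_{j:\,\alpha_j=\alpha}\bE\big[\pi_j(g)(g-u_j)\big]=0\qquad\mbox{for all }\alpha\in P.
\end{equation}
The difference $\ln S-\sum_j\pi_jx_j/\tau$ is the entropy of the probability vector $(1/S,\pi_1,\ldots,\pi_n)$, hence it is at most $\ln(n+1)$.
Taking expectations and using \eqref{stationary} to cancel the inner products, one obtains
\begin{equation}\label{value}
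\sum_{j=1}^n\bE[\pi_j(g)]\,t_j=\bE\sum_{j=1}^n\pi_j(g)x_j(g)\ge\min\Phi_E-\tau\ln(n+1)>\omega'.
\end{equation}

Finally, define $w_\alpha:=\sum_{j:\,\alpha_j=\alpha}\pi_j$.
These functions sum to at most $1$.
Each $w_\alpha(z)$ is a positive multiple of $\exp(\ip{c^\alpha}{z}/\tau)/S(z)$, which is log-concave since $\ln S$ is convex.
The point
$$
\frac1{p_\alpha}\sum_{j:\,\alpha_j=\alpha}\bE[\pi_j(g)]\,(u_j,t_j)
$$
belongs to the convex set $\cD_\alpha$.
It can thus be written as $(\La(f_\alpha-f'_\alpha),t_\alpha)$ with $f_\alpha,f'_\alpha\in\cK$ and $t_\alpha\le\mu_a(f_\alpha)-\nu_b(f'_\alpha)\le\gamma(f_\alpha)-\gamma(f'_\alpha)$.
Now \eqref{stationary} and \eqref{value} give the two parts of \eqref{certificate}.
\end{proof}

Since $u_\alpha$ is the mean of $g$ under the weight $w_\alpha/p_\alpha$, Jensen's inequality gives
\begin{equation}\label{Jensen}
\sum_{\alpha\in P}p_\alpha\psi(u_\alpha)\le\bE\,\psi(g)\qquad\mbox{for all convex }\psi\ge0.
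\end{equation}
The next lemma says that a signal drawn among the shrunken vectors $\rho u_\alpha$ can pass for pure noise.
This is where the three terms of \eqref{theta} arise.

\begin{lem}\label{LemHide}
In the situation of Lemma~\ref{LemDual}, let $0<\rho\le\min\{1/2,1/\theta\}$.
There exist noise vectors $\xi_\alpha\in\cN_\kappa$, $\alpha\in P$, such that, for every measurable $\varphi\ge0$,
\begin{equation}\label{hide}
\sum_{\alpha\in P}p_\alpha\,\bE\,\varphi(\rho u_\alpha+\xi_\alpha)\le2\big(\bE\,\varphi(g)^2\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\theta=\sqrt{\kappa/(\kappa-1)}$, so that $\rho^2\le1-1/\kappa$.
Let $s:=\sqrt{1-\rho^2}$ and let $g'$ be an independent copy of $g$.
The function $W_\alpha(x):=\bE\,w_\alpha(x+sg')$ is positive and smooth, and it is log-concave as a convolution of log-concave functions~\cite{Pre}.
Besides, $W_\alpha(x)\exp(|x|^2/(2s^2))$ is the Laplace transform of a positive measure, so it is log-convex.
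Therefore
$$
0\preceq-\nabla^2\ln W_\alpha\preceq s^{-2}\,{\rm Id}.
$$
The vector $\widetilde g:=\rho g+sg'$ is standard Gaussian and $\bE[g\,|\,\widetilde g\,]=\rho\widetilde g$. It follows that
$$
\bE\,W_\alpha(\rho g)=\bE\,w_\alpha(\widetilde g)=p_\alpha,
\qquad
\bE[g\,W_\alpha(\rho g)]=\rho\,\bE[\widetilde g\,w_\alpha(\widetilde g)]=\rho\,p_\alpha u_\alpha.
$$
Let $Y_\alpha$ have density $W_\alpha(\rho z)/p_\alpha$ with respect to the law of $g$, and set $\xi_\alpha:=Y_\alpha-\rho u_\alpha$.
This vector has mean zero.
Its density $\exp(-V)$ satisfies ${\rm Id}\preceq\nabla^2V\preceq(1+\rho^2/s^2)\,{\rm Id}$, where $1+\rho^2/s^2=1/(1-\rho^2)\le\kappa$.
Thus $\xi_\alpha\in\cN_\kappa$.
Since $\sum_\alpha W_\alpha\le1$, the left-hand side of \eqref{hide} equals $\bE[\varphi(g)\sum_\alpha W_\alpha(\rho g)]\le\bE\,\varphi(g)$, which settles this case.

Suppose now that $\theta^4=\min\{m,1+\ln N\}$.
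One takes $\xi_\alpha=g$ for all $\alpha$ and uses the classical second moment method, see~\cite{IngSus}.
The left-hand side of \eqref{hide} equals $\bE[\varphi(g)q(g)]$, where
$$
q(z):=\sum_{\alpha\in P}p_\alpha\exp\big(\rho\ip{u_\alpha}{z}-\rho^2|u_\alpha|^2/2\big).
$$
By the Cauchy--Schwarz inequality, it is enough to prove that $\bE\,q(g)^2\le4$.
From \eqref{Jensen}, one has
\begin{equation}\label{subg}
\sum_{\alpha\in P}p_\alpha\exp\ip{v}{u_\alpha}\le\exp(|v|^2/2)\qquad\mbox{for all }v\in\bR^m,
\end{equation}
and consequently
$$
\bE\,q(g)^2=\sum_{\alpha,\alpha'\in P}p_\alpha p_{\alpha'}\exp\big(\rho^2\ip{u_\alpha}{u_{\alpha'}}\big)
\le\sum_{\alpha\in P}p_\alpha\exp\big(\rho^4|u_\alpha|^2/2\big).
$$
The last sum is bounded in two ways.
By \eqref{Jensen}, it is at most $\bE\exp(\rho^4|g|^2/2)=(1-\rho^4)^{-m/2}\le\exp(m\rho^4)$.
Alternatively, keeping one term of \eqref{subg} with $v=u_\alpha$ gives $\exp(|u_\alpha|^2/2)\le1/p_\alpha$, so the sum is at most $\sum_\alpha p_\alpha^{1-\rho^4}\le N^{\rho^4}$ by H\"older's inequality.
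Altogether, $\bE\,q(g)^2\le\exp(\rho^4\theta^4)\le\exp(1)<4$.
\end{proof}

\subsection{The supremum of linear functionals}

The main result can now be proved.
The index set is arbitrary, so it covers the maximum of a function over any domain, as well as any seminorm.

\begin{thm}\label{ThmSup}
Let $\cK$ be convex and symmetric about the origin, and let $\gamma=\sup_{i\in I}\gamma_i:F\to\bR$ with linear functionals $\gamma_i$.
Then every measurable $\delta:\bR^m\to\bR$ satisfies
$$
\ese(\delta)\ge\frac{\omega}{6\theta}.
$$
If $\omega<\infty$ and $\widehat c$ is a minimizer in \eqref{omega}, then the estimator $\widehat\delta(y)=\sup_{i\in I}\ip{\widehat c^{\,i}}{y}$ satisfies
$$
\ese(\widehat\delta\,)\le4\,\omega\le24\,\theta\,\inf_\delta\ese(\delta).
$$
\end{thm}

\begin{proof}
In view of Proposition~\ref{PropUpper}, only the lower bound is needed.
Fix $0\le\omega'<\omega$ and apply Lemmas~\ref{LemDual} and~\ref{LemHide} with $\rho:=1/(2\theta)$.
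The elements $h_\alpha:=\rho(f_\alpha-f'_\alpha)$ belong to $\cK$ by symmetry and convexity, and $\La h_\alpha=\rho u_\alpha$.
Since $\gamma$ is sublinear,
$$
\rho\big(\gamma(f_\alpha)-\gamma(f'_\alpha)\big)\le\gamma(h_\alpha)
\le\bE\,\big|\gamma(h_\alpha)-\delta(\La h_\alpha+\xi_\alpha)\big|+\bE\,\big|\delta(\rho u_\alpha+\xi_\alpha)\big|.
$$
The first expectation is at most $\ese(\delta)$.
Multiplying by $p_\alpha$, summing, and invoking \eqref{certificate} and \eqref{hide} with $\varphi=|\delta|$, one finds
$$
\rho\,\omega'\le\ese(\delta)+2\big(\bE\,\delta(g)^2\big)^{1/2}.
$$
As $\gamma(0)=0$, the quantity $\bE\,\delta(g)^2$ is the mean squared error at $f=0$ under Gaussian noise.
Hence $\rho\,\omega'\le3\,\ese(\delta)$, and it remains to let $\omega'$ tend to $\omega$.
\end{proof}

\begin{rk}
Symmetry can be weakened to $-\cK\subseteq L\cK$ for some $L\ge1$.
Then $f_\alpha-f'_\alpha\in(1+L)\cK$, and the same proof with $\rho=1/(\theta+L)$ gives $\ese(\delta)\ge\omega/(3(\theta+L))$.
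\end{rk}

With exact observations, estimating a norm over a symmetric convex model is as hard as approximating in that norm, see Wasilkowski~\cite{Was}.
Here is the counterpart for random noise.
The recovery map is of the polyhedral type studied in~\cite{JNpoly}.

\begin{cor}\label{CorRec}
Let $\cK$ be convex and symmetric, let $Q$ be a linear map from $F$ into a normed space $X$, and write $\gamma(f):=\|Qf\|=\sup_{i\in I}\eta_i(Qf)$, where $\|\cdot\|=\sup_{i\in I}\eta_i$ with $\eta_i\in X^*$.
If $0<\omega<\infty$, there is a measurable map $\Delta:\bR^m\to X$ such that
$$
\sup_{\xi\in\cN_\kappa}\Big(\bE\sup_{f\in\cK}\|Qf-\Delta(\La f+\xi)\|^2\Big)^{1/2}\le8\,\omega\le48\,\theta\,\inf_\delta\ese(\delta).
$$
Consequently, $\Delta$ is minimax for the recovery of $Qf$, and the plug-in functional $\|\Delta(\cdot)\|$ is minimax for the estimation of $\|Qf\|$, both within a factor $48\,\theta$.
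\end{cor}

\begin{proof}
Put $D(x,y):=\sup_{i\in I}|\eta_i(x)-\ip{\widehat c^{\,i}}{y}|$.
This is Lipschitz in $y$, uniformly in $x$.
One can therefore choose $\Delta$ constant on the cells of a fine grid so that $D(\Delta(y),y)\le\inf_xD(x,y)+\omega$ for all $y$.
For $f\in\cK$, symmetry gives $|\eta_i(Qf)-\ip{\widehat c^{\,i}}{\La f}|\le\beta'_i(\widehat c^{\,i})$, so that $D(Qf,\La f+z)\le\bar M_{\widehat c}(z)$.
Hence $\|Qf-\Delta(\La f+z)\|\le2\bar M_{\widehat c}(z)+\omega$.
The displayed inequalities follow from Proposition~\ref{PropUpper}, from $2\sqrt{4+2\pi}+1<8$, and from Theorem~\ref{ThmSup}.
For the last claim, note that the norm of any recovery map estimates $\|Qf\|$ with no larger error.
\end{proof}

\subsection{Sharpness}

The factor $\theta$ is the true price of using a convex estimator.
The example is the Euclidean norm.
It is well known to be estimable with error of order $m^{1/4}$ under Gaussian noise, and to become harder to estimate when the noise is not fully specified, see e.g.~\cite{CCNT}.
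A related fourth-root comparison between testing and estimation, for this norm and for orthosymmetric models, was obtained in~\cite{JiaPol}.

\begin{thm}\label{ThmSharp}
Let $m\ge10^4$, $F=\bR^m$, $\La={\rm Id}$, $\cK=\{f:|f|\le3\sqrt m\}$, and $\theta_0:=\min\{\sqrt{\kappa/(\kappa-1)},m^{1/4}\}$.
There is a maximum $\gamma$ of at most $(3\sqrt m)^m$ linear functionals for which
$$
\inf_{\delta\ {\rm convex}}\ese(\delta)\ge\frac{\sqrt m}{20}
\qquad\mbox{and}\qquad
\inf_\delta\ese(\delta)\le\frac{6\sqrt m}{\theta_0}.
$$
\end{thm}

For a given large $N$, one may take $m$ of order $\ln N/\ln\ln N$.
Under Gaussian noise, convex estimators then lose a factor of order $(\ln N/\ln\ln N)^{1/4}$.

\begin{proof}
Let $\gamma(f)$ be the maximum of $\ip{v}{f}$ over an $m^{-1/2}$-net of the unit sphere with at most $(3\sqrt m)^m$ elements.
On $\cK$, one has $0\le|f|-\gamma(f)\le|f|/(2m)\le1$.
It therefore suffices to prove the two bounds for the functional $|f|$, with $\sqrt m/16$ and $5\sqrt m/\theta_0$ as right-hand sides.

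Let $\delta$ be convex, with worst-case error $R$ for $|f|$ under Gaussian noise.
Averaging $\delta$ over the orthogonal group preserves convexity and does not increase $R$.
One may thus assume that $\delta(y)=\phi(|y|)$ with $\phi$ convex and nondecreasing.
For $s\in\{0,1,3\}$, pick $f_s$ with $|f_s|=s\sqrt m$ and let $r_s$ be the median of $|f_s+g|$.
This random variable has second moment $(1+s^2)m$ and variance at most $1$, so $|r_s-\sqrt{(1+s^2)m}|\le2$.
As $\sqrt m\ge100$, it follows that
$$
r_1=(1-t)r_0+t\,r_3\qquad\mbox{with}\quad
0\le t\le\frac{(\sqrt2-1)\sqrt m+4}{(\sqrt{10}-1)\sqrt m-4}\le\frac14.
$$
By monotonicity, $\phi(r_s)$ is a median of $\delta(f_s+g)$, which implies $|\phi(r_s)-s\sqrt m|\le2R$.
Convexity now gives
$$
\sqrt m-2R\le\phi(r_1)\le(1-t)\phi(r_0)+t\,\phi(r_3)\le\frac34\sqrt m+2R,
$$
i.e., $R\ge\sqrt m/16$.

For the second bound, consider $\delta(y):=\sqrt{(|y|^2-m)_+}$.
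Let $\xi\in\cN_\kappa$ have density $\exp(-V)$.
Integration by parts gives $\bE\ip{\xi}{\nabla V(\xi)}=m$ and $\bE|\nabla V(\xi)|^2=\bE\,{\rm tr}\,\nabla^2V(\xi)\le\kappa m$, whence $\bE|\xi|^2\ge m/\kappa$ by the Cauchy--Schwarz inequality.
By \eqref{Poinc}, one also has $\bE\ip{f}{\xi}^2\le|f|^2$, $\bE|\xi|^2\le m$, and ${\rm Var}\,|\xi|^2\le4m$.
The random variable $Z:=|f+\xi|^2-m-|f|^2$ therefore obeys
$$
(\bE Z^2)^{1/2}\le2|f|+T^2,\qquad\mbox{where}\quad T:=\big(2\sqrt m+(1-1/\kappa)m\big)^{1/2}.
$$
The error $\big|\delta(f+\xi)-|f|\big|$ is at most $|Z|/|f|$ and at most $\sqrt{|Z|}$.
Using the first bound if $|f|\ge T$ and the second otherwise, the root mean squared error is at most
$$
2+T\le2+\sqrt2\,m^{1/4}+\sqrt{(1-1/\kappa)m}\le\frac{5\sqrt m}{\theta_0}.
$$
This completes the proof.
\end{proof}

\subsection{The mixed supremum-infimum of linear functionals}

For the error $\eor$, neither symmetry of the model nor convexity of the functional is needed.
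The next theorem thus has the same scope as \cite[Theorem~3]{Fou}, which includes the $\ell$th largest of several linear functionals and differences of suprema.

\begin{thm}\label{ThmMixed}
Let $\cK$ be a convex set containing the origin and let $\gamma$ be as in \eqref{gamma}.
Then every measurable $\delta:\bR^m\to\bR$ satisfies $\eor(\delta)\ge\omega/(6\theta)$.
If $\omega<\infty$ and $\widehat c$ is a minimizer in \eqref{omega}, then the estimator $\widehat\delta(y)=\sup_{a\in A}\inf_{b\in B}\ip{\widehat c^{\,(a,b)}}{y}$ satisfies
$$
\eor(\widehat\delta\,)\le4\,\omega\le24\,\theta\,\inf_\delta\eor(\delta).
$$
\end{thm}

\begin{proof}
Again, only the lower bound is needed.
Let $n:=\lfloor2\theta\rfloor\ge\max\{2,\theta\}$, fix $0\le\omega'<\omega$, and apply Lemmas~\ref{LemDual} and~\ref{LemHide} with $\rho:=1/n$.
Cut the segment from $f'_\alpha$ to $f_\alpha$ into $n$ equal parts.
The endpoints $f^-_\alpha,f^+_\alpha\in\cK$ of one of these parts satisfy
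$$
\La(f^+_\alpha-f^-_\alpha)=\rho u_\alpha
\qquad\mbox{and}\qquad
\gamma(f^+_\alpha)-\gamma(f^-_\alpha)\ge\rho\big(\gamma(f_\alpha)-\gamma(f'_\alpha)\big).
$$
Write $r(z):=\sup_{f\in\cK}|\gamma(f)-\delta(\La f+z)|$.
Because $\La f^+_\alpha+z=\La f^-_\alpha+(\rho u_\alpha+z)$, one has
$$
\rho\big(\gamma(f_\alpha)-\gamma(f'_\alpha)\big)\le r(z)+r(\rho u_\alpha+z)\qquad\mbox{for all }z\in\bR^m.
$$
Substitute $z=\xi_\alpha$, take expectations, multiply by $p_\alpha$, and sum.
By \eqref{certificate} and by \eqref{hide} with $\varphi=r$, this gives $\rho\,\omega'\le3\,\eor(\delta)$.
Since $\rho\ge1/(2\theta)$, the result follows.
\end{proof}

The number $\omega$ also has a deterministic meaning.
For a set $\cE\subseteq\bR^m$ of admissible observation errors, consider the Optimal Recovery error
$$
e_\cE:=\inf_\delta\sup_{f\in\cK,\,z\in\cE}|\gamma(f)-\delta(\La f+z)|.
$$
Together with Theorems~\ref{ThmSup} and~\ref{ThmMixed}, the following statement says that random noise is equivalent, up to a factor of order $\theta$, to deterministic noise confined to the most favorable convex set of Gaussian measure at least one half.

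\begin{cor}\label{CorOR}
In the setting of Theorem~\ref{ThmMixed}, one has
$$
\frac\omega5\le\inf_\cE e_\cE\le4\,\omega,
$$
where the infimum is over all closed symmetric convex sets $\cE\subseteq\bR^m$ with $\bP(g\in\cE)\ge1/2$.
\end{cor}

\begin{proof}
If $\omega<\infty$, the set $\cE=\{\bar M_{\widehat c}\le4\omega\}$ is admissible by Markov's inequality, and $e_\cE\le4\omega$ by \eqref{pointwise}.

Conversely, an admissible $\cE$ contains the Euclidean ball of radius $2/3$.
Otherwise, it would lie in a symmetric slab of half-width $2/3$, which has Gaussian measure below $1/2$.
Its Minkowski functional $\|\cdot\|_\cE$ is thus $(3/2)$-Lipschitz.
As $\|g\|_\cE$ has a median at most $1$, inequality \eqref{Poinc} gives $\bE\|g\|_\cE\le5/2$.
Now, if $f,f'\in\cK$ and $\La(f-f')\in2\cE$, then $f$ and $f'$ can generate the same data, so $\gamma(f)-\gamma(f')\le2e_\cE$.
With the objects of Lemma~\ref{LemDual}, cutting the segment from $f'_\alpha$ to $f_\alpha$ into $\lfloor\|u_\alpha\|_\cE/2\rfloor+1$ equal parts yields $\gamma(f_\alpha)-\gamma(f'_\alpha)\le(2+\|u_\alpha\|_\cE)\,e_\cE$.
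By \eqref{certificate} and \eqref{Jensen}, one concludes that $\omega'\le(2+\bE\|g\|_\cE)\,e_\cE\le5\,e_\cE$ for all $\omega'<\omega$.
\end{proof}

\section{Computational Realizations}\label{SecComp}

All index sets are finite in this section.
By Proposition~\ref{PropUpper}, it suffices to minimize $\Phi$ within a constant factor.
This is done below with a finite convex program, which does not depend on $\kappa$.

\subsection{A generic convex program}

The expectation defining $\Phi$ can be replaced by an average over polynomially many samples, drawn once before any data is seen.

\begin{prop}\label{PropSample}
Let $\eps,\zeta\in(0,1/2]$ and let $g_1,\ldots,g_n$ be independent copies of $g$, where
$$
n\ge C\eps^{-2}\big(Nm\ln(m/\eps)+\ln(1/\zeta)\big)
$$
for a suitable absolute constant $C$.
With probability at least $1-\zeta$,
$$
(1-\eps)\Phi(c)\le\frac1n\sum_{k=1}^nM_c(g_k)\le(1+\eps)\Phi(c)\qquad\mbox{for all }c.
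$$
\end{prop}

\begin{proof}
If some $\beta_\alpha(c^\alpha)$ is infinite, all three terms are infinite.
It is thus enough to consider, for $x=(t_\alpha,c^\alpha)_\alpha\in(\bR_+\times\bR^m)^N$, the functions $G_x(z):=\max_\alpha(t_\alpha+\ip{c^\alpha}{z})_+$.
By homogeneity, one assumes that $\|x\|:=\max_\alpha|(t_\alpha,c^\alpha)|=1$.
Then $\bE\,G_x(g)\ge\max_\alpha\max\{t_\alpha,|c^\alpha|/\sqrt{2\pi}\}\ge1/3$, so an additive deviation of $\eps/3$ is acceptable.

For fixed $x$, the empirical mean of $G_x$ is an $n^{-1/2}$-Lipschitz function of the sample.
By Gaussian concentration, it deviates from $\bE\,G_x(g)$ by more than $\eps/6$ with probability at most $2\exp(-n\eps^2/72)$.
Likewise, $n^{-1}\sum_k|g_k|\le\sqrt m+1$ except with probability at most $\exp(-n/2)$.
On this event, the bound $|G_x(z)-G_{x'}(z)|\le\|x-x'\|(1+|z|)$ shows that the true and empirical means are both $3\sqrt m$-Lipschitz in $x$.
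A union bound over a net of mesh $\eps/(36\sqrt m)$, which can be chosen with at most $(108\sqrt m/\eps)^{N(m+1)}$ points, finishes the proof.
\end{proof}

The bias terms are handled as in \cite[Section~3.1]{Fou}.
Write $\tn{\eta}_\cK:=\sup_{f\in\cK}\eta(f)$ for the support function of $\cK$, write $\cS^I$ for the standard simplex indexed by $I$, and put $\La^*v:=\ip{v}{\La(\cdot)}$.
The minimax theorem gives
$$
\beta'_a(v)=\min_{s\in\cS^{I_a}}\tn{\textstyle\sum_is_i\gamma_i-\La^*v}_\cK,
\qquad
\beta''_b(v)=\min_{t\in\cS^{J_b}}\tn{\La^*v-\textstyle\sum_jt_j\gamma_j}_\cK.
$$
Minimizing the empirical mean of $M_c$ is therefore the convex program
\begin{equation}\label{program}
\underset{\substack{r\in\bR^n_+,\ e',e''\in\bR^{A\times B},\ c^\alpha\in\bR^m\\ s^\alpha\in\cS^{I_a},\ t^\alpha\in\cS^{J_b}}}{\rm minimize}\ \ \frac1n\sum_{k=1}^nr_k
\qquad\mbox{s.to }
\begin{cases}
e'_\alpha+e''_\alpha+\ip{c^\alpha}{g_k}\le r_k,\\
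\tn{\sum_is^\alpha_i\gamma_i-\La^*c^\alpha}_\cK\le e'_\alpha,\\
\tn{\La^*c^\alpha-\sum_jt^\alpha_j\gamma_j}_\cK\le e''_\alpha,
\end{cases}
\end{equation}
with constraints for all $\alpha=(a,b)$ and all $k$.
Take $\eps=1/3$ and suppose that $\omega<\infty$.
With probability at least $1-\zeta$, a solution satisfies $\Phi(c)\le2\omega$, so $\delta_c$ is minimax within a factor $48\,\theta$ in the settings of Theorems~\ref{ThmSup} and~\ref{ThmMixed}.
The only new constraints, compared with the noiseless programs of \cite{Fou}, are linear inequalities.
In particular, \eqref{program} becomes a linear program when $\cK$ is a polytope.

\subsection{Approximability models in Hilbert spaces}

Let $F=H$ be a Hilbert space, let $U$ be a finite-dimensional subspace, and let
$$
\cK=\{f\in H:\|P_{U^\perp}f\|\le\eps_0\}.
$$
Let $\gamma=\max_{i\in I}\ip{h_i}{\cdot}$, e.g., the maximum of a function from a reproducing kernel Hilbert space over finitely many points.
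Here $\beta'_i(v)$ equals $\eps_0\|h_i-\La^*v\|$ if $h_i-\La^*v\in U^\perp$, and it is infinite otherwise.
Symmetry gives $\beta''(v)\le\beta'_i(v)$, and one always has $\beta'_i(c^i)\le\Phi(c)$.
Replacing $\beta_i$ by $2\beta'_i$ thus produces an objective between $\Phi$ and $2\Phi$.
At the cost of this factor $2$, the program simplifies to the second-order cone program
$$
\underset{r\in\bR^n_+,\ c^i\in\bR^m}{\rm minimize}\ \ \frac1n\sum_{k=1}^nr_k
\qquad\mbox{s.to }
\begin{cases}
h_i-\La^*c^i\in U^\perp,\\
2\eps_0\|h_i-\La^*c^i\|+\ip{c^i}{g_k}\le r_k,
\end{cases}
\quad\mbox{for all }i\mbox{ and }k.
$$

\begin{rk}
For exact observations, the experiments in \cite{Fou} suggested that a plug-in functional might be exactly optimal for approximability models.
This is true under a simple condition, but not always.
Assume that $U\cap\ker\La=\{0\}$ and let $\Delta(y)$ minimize $\|P_{U^\perp}f\|$ subject to $\La f=y$.
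Then $P_{U^\perp}\Delta(y)$ is orthogonal to $\ker\La$, so $f-\Delta(\La f)\in\cK\cap\ker\La$ for all $f\in\cK$.
The error of $\gamma\circ\Delta$ is therefore at most $\max_ie_i$, where $e_i:=\sup\{\ip{h_i}{h}:h\in\cK\cap\ker\La\}$.

Suppose that an index maximizing $e_i$ is also the unique maximizer of $\ip{h_i}{v}$ for some $v\in U$.
The pairs $tv\pm h$, with $h\in\cK\cap\ker\La$ and $t$ large, then show that no estimator has error below $\max_ie_i$, so the plug-in functional is optimal.
In contrast, take $\gamma(f)=|\ip{h}{f}|$ for a unit vector $h\in U^\perp\cap\ker\La$.
The plug-in functional vanishes and has error $\eps_0$, while the constant $\eps_0/2$ has error $\eps_0/2$.
\end{rk}

\end{document}
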